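\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\traj}{traj}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\XX{\mathcal{X}}

\begin{document}

\title{Hofer's length spectrum and word length in simple loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $l_A(\alpha)$ be the least Hofer energy needed to carry a disk of area $A$ along a homotopy class $\alpha$ in a surface of area one. We compute $l_A$ exactly when $A\le 1/2$. When $A>1/2$ we prove, in every genus, that $l_A$ is bi-Lipschitz equivalent to word length with respect to the set of simple loops. This determines, in all the cases left open by Khanevsky, which classes have positive stable length.
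\end{abstract}

\maketitle

\section{Introduction and results}

Throughout, $(M,\omega)$ is a connected symplectic surface of finite type and area one, either open or closed. Disks are closed and smoothly embedded, and Hamiltonians have compact support in the interior of $M$. We write $\|H\|=\int_0^1(\max H_t-\min H_t)\,dt$. The Hofer norm $\|\phi\|$ of $\phi\in\Ham(M)$ is the infimum of $\|H\|$ over all $H$ that generate $\phi$.

Suppose that an isotopy $\phi_t$ from the identity to $\phi$ returns a disk $D$ to itself. The path of a point of $D$, closed up inside $D$, gives a free homotopy class $\traj_D(\phi)$, the \emph{trajectory} of $D$. For $\Area(D)=A\in(0,1)$, Le Roux \cite{LR} and Khanevsky \cite{Kh15} consider the \emph{length spectrum}
\[
 l_A(\alpha)=\inf\{\|\phi\| : \phi\in\Ham(M),\ \phi(D)=D,\ \traj_D(\phi)=\alpha\},\qquad \alpha\in\pi_1(M).
\]
It does not depend on the choice of $D$. For $\alpha\neq1$, the energy-capacity inequality in the universal cover gives $l_A(\alpha)\ge A$ (see \cite{Kh15}).

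Theorem 1 of \cite{Kh15} concerns the weaker invariant in which only the homology class of the trajectory is prescribed. That invariant is at most $2A$ if $A\le1/2$ or if $M$ has positive genus. Otherwise it is comparable to a norm on $H_1(M;\RR)$. For homotopy classes and $A>1/2$, the growth of $l_A$ was left open for most classes in positive genus, and for null-homologous classes in genus zero \cite[Section 4.2]{Kh15}.

Let $\|\alpha\|_S$ be the word length of $\alpha$ with respect to the elements of $\pi_1(M)$ that are freely homotopic to simple loops. Our main result is the following.

\begin{thm}\label{T:main}
Let $0<A<1$, $\alpha\in\pi_1(M)$ and $n=\|\alpha\|_S$.
\begin{itemize}
\item If $n\le2$, then $l_A(\alpha)=nA$.
\item If $n\ge2$ and $A\le1/2$, then $l_A(\alpha)=2A$.
\item If $n\ge2$ and $A>1/2$, then
\[
 \max\{2A,\,cn\}\ \le\ l_A(\alpha)\ \le\ 2A+(n-2)(2A-1),
\]
where $c>0$ depends only on $M$ and $A$.
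\end{itemize}
\end{thm}

In positive genus every homology class is a sum of two simple ones \cite{Kh15}. So both of Khanevsky's bounds by $2A$ become exact computations.

\begin{cor}
Suppose that $A\le1/2$ or that $M$ has positive genus. The homological length of a nonzero class in $H_1(M;\ZZ)$ is $A$ if the class contains a simple loop, and $2A$ otherwise.
\end{cor}

On a closed hyperbolic surface, $\|\alpha^k\|_S$ grows linearly in $k$ unless $\alpha$ is a power of a nonseparating simple loop, in which case it is bounded \cite{Ca,BrM}. The same follows for open surfaces by attaching a one-holed torus to each end. Put $\bar l_A(\alpha)=\lim_k l_A(\alpha^k)/k$.

\begin{cor}
Let $A>1/2$. Then $\bar l_A(\alpha)=0$ if and only if $\alpha$ is trivial or a power of a nonseparating simple loop.
\end{cor}

\medskip

The linear lower bound rests on a statement about braids. Suppose that $\chi(M)<0$, and fix a set $P\subset M$ of $K$ points, with $K\ge5$ odd. We regard the braid group $B_K(M)$ as the group of mapping classes of $(M,P)$ that become trivial when $P$ is forgotten. A disk is \emph{large} if its boundary avoids $P$ and it contains more than half of $P$. If a braid $b$ preserves such a disk $D$, then $\traj_D(b)$ is defined as above.

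\begin{thm}\label{T:braid}
There is a constant $C=C(M,K)$ with the following property. Suppose that $b_0=b_1\cdots b_r$ in $B_K(M)$ and that each $b_i$ preserves a large disk $D_i$. Then
\[
 \|\traj_{D_0}(b_0)\|_S\le\sum_{i=1}^r\|\traj_{D_i}(b_i)\|_S+Cr .
\]
\end{thm}

Lower bounds for Hofer's norm in terms of braids were obtained by Morabito \cite{Mo} and by Morabito and Trifa \cite{MT}, for maps that preserve a whole Lagrangian link. They use the link Floer homology of \cite{CHMSS}. The closest work is that of Polterovich and Shelukhin \cite{PS}, who bound Hofer's norm on the sphere from below by counting half twists. Section~\ref{S:floer} adapts their Strip Lemma to punctured surfaces of any genus. The resulting braid has many strands, and we control only those that lie in $D$. Theorem~\ref{T:braid} extracts simple loops from it, and this is the main new step.

Section~\ref{S:up} proves the upper bounds and Section~\ref{S:gap} the lower bound $2A$. Section~\ref{S:floer} deduces the linear lower bound from Theorem~\ref{T:braid}, which is proved in Section~\ref{S:braid}. Section~\ref{S:disc} describes what remains open.

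\section{Upper bounds}\label{S:up}

The construction below extends the bounds of \cite{Kh15}, and the bound for the annulus in \cite{Kh11}. Write $\alpha=a_1\cdots a_n$, with each $a_i$ represented by a simple based loop. Choose $T$ with $A<T<1$ and $T\le2A$. Embed the rectangle $Q=[0,1]\times[0,T]$ in $M$ with $\omega=d\theta\wedge dh$, and put
\[
 D=[0,1]\times[0,A],\qquad D'=[0,1]\times[T-A,T].
\]
For each $i$, join the vertical sides of $Q$ by a thin strip along $a_i$. This gives an annulus with area coordinates $(\theta,h)\in\RR/(1+\varepsilon)\ZZ\times[0,T]$ that extend those of $Q$. On it consider
\[
 H_i=(1+\varepsilon)\min\{h,A\},\qquad H_i'=(1+\varepsilon)\min\{h,T-A\}.
\]
Smooth $H_i$ just above $h=A$, and $H_i'$ just below $h=T-A$. Cut both off in the same way just outside the annulus. Let $f_i,f_i'$ be the time-one maps.

The map $f_i$ fixes $D$, and we orient the strip so that its trajectory is $a_i$. Its norm is at most $A+o(1)$ as $\varepsilon$ and the smoothing tend to zero. This is the bound for $n=1$.

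The flow of $H_i'$ is stationary on $D'$, and $\|f_if_i'^{-1}\|\le2A-T+o(1)$. Let $F$ be the product of the $f_i$, ordered so that $\traj_D(F)=\alpha$. Let $F'$ be the corresponding product of the $f_i'$. A cutoff of $\pm(T-A)\theta$ near $Q$ generates a map $\sigma$ with $\sigma(D')=D$ and $\|\sigma\|\le T-A+o(1)$. Then $\phi=F\sigma F'^{-1}\sigma^{-1}$ fixes $D$ with trajectory $\alpha$. By conjugation invariance,
\[
 \|\phi\|\le\|FF'^{-1}\|+\|F'\sigma F'^{-1}\sigma^{-1}\|\le n(2A-T)+2(T-A)+o(1).
\]
Letting $T\to\min\{1,2A\}$ gives the upper bounds of Theorem~\ref{T:main} for $n\ge2$.

\section{Lower bound for nonsimple classes}\label{S:gap}

\begin{prop}\label{P:gap}
If $\|\alpha\|_S\ge2$, then $l_A(\alpha)\ge2A$.
\end{prop}

\begin{proof}
Let $H$ be $1$-periodic in time, with flow $\phi_t$, and suppose that $\phi=\phi_1$ preserves $D$ with trajectory $\alpha$. We show that $\|H\|\ge2A$.

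The total area plays no role here, so we may assume that $M$ is closed of positive genus. Indeed, if $M$ is open, attach one-holed tori to a compact core that contains $D$ and the support of $H$. The class $\alpha$ stays nonsimple, since a simple representative would lift to the cover corresponding to the core.

\underline{Step 1: a Floer sphere.}
By Brouwer's theorem for area preserving maps of an open disk, $\phi$ has a fixed point $x$ in the interior of $D$. Fix a complex structure $j$ on $M$. Let $\beta:\RR\to[0,1]$ have compact support, equal one on $[-R,R]$, and be monotone on either side. Consider the finite energy solutions $u:\RR\times S^1\to M$ of
\[
 \partial_su+j\big(\partial_tu-\beta(s)X_{H_t}(u)\big)=0 .
\]
They extend to null-homotopic maps of $S^2$, so the usual energy estimate gives $\int|\partial_su|^2\le\|H\|$.

Their graphs are the holomorphic sections of $S^2\times M\to S^2$ for an almost complex structure tamed by a product form. For every tame structure on $S^2\times M$, the holomorphic spheres in the class $[S^2\times pt]$ are the fibers of a fibration \cite{McD}. Hence $q(w,u(w))=u(-\infty)$ defines a continuous map $q:S^2\times M\to M$. It is the identity on $\{-\infty\}\times M$.

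The loop $t\mapsto q((0,t),\phi_t(x))$ therefore represents $\alpha$, and so it is not injective. Thus a single solution $u$ satisfies $u(0,t)=\phi_t(x)$ for two distinct values $t\in S^1$.

\underline{Step 2: its energy.}
There are $s_-\in[-R,-1]$ and $s_+\in[1,R]$ at which $\int|\partial_tu-X_{H_t}|^2dt\le\|H\|/(R-1)$. For large $R$ the loops $u(s_\pm,\cdot)$ are thus uniformly close to contractible $1$-periodic orbits. The starting points of such orbits form a compact set disjoint from $D$. So $u(s_\pm,t)\notin\phi_t(D)$ for all $t$.

Lift $u$ to a map $\tilde u:[s_-,s_+]\times\RR\to\widetilde M$, which is periodic in $t$. Put $v(s,t)=\tilde\phi_t^{-1}(\tilde u(s,t))$. Then $v$ solves a Cauchy--Riemann equation with a $t$-dependent complex structure, and $v^*\omega=|\partial_su|^2\,ds\wedge dt$.

For a lift $\widetilde D$ of the interior of $D$, let $O=v^{-1}(\widetilde D)$. Since $\alpha$ has infinite order, the disks $\tilde\phi^k(\widetilde D)$ are pairwise disjoint and leave every compact set. So $O$ is bounded and projects injectively to the cylinder. The projections of two such sets either coincide or are disjoint.

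The map $v:O\to\widetilde D$ is proper, so the energy on $O$ is $A$ times its degree. By positivity of intersections, each preimage of the lift of $x$ contributes at least one to that degree. The two points from Step~1 make the sum of the degrees at least two. Hence $\|H\|\ge2A$.
\end{proof}

\section{Construction of the braid}\label{S:floer}

It remains to prove $l_A\ge c\|\cdot\|_S$ for $A>1/2$. This is vacuous for the sphere and the disk. For the torus it follows from $\|\cdot\|_S\le2$, and for the annulus it is part of \cite[Theorem 1]{Kh15}. From now on $\chi(M)<0$.

We identify the interior of $M$ with $\Sigma\setminus\{z_1,\dots,z_k\}$, where $\Sigma$ is closed of genus $g$. By Moser's argument, any area form of total area one on $\Sigma$ may be used. A \emph{meridian} is a braid that is either a half twist or a turn of one marked point around one puncture.

\begin{prop}\label{P:floer}
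Let $A>1/2$. There are an odd $K\ge5$ and $\eta>0$, depending only on $M$ and $A$, such that the following holds. Suppose that the time-one map of $H$ preserves a disk of area $A$ with trajectory $\alpha$. Then some product of at most $K\|H\|/\eta$ meridians in $B_K(M)$ preserves a large disk with trajectory $\alpha$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{T:main}]
A meridian is supported in a disk or a once punctured disk with at most two marked points. Since $K\ge5$, it fixes a large disk with trivial trajectory. Theorem~\ref{T:braid} and Proposition~\ref{P:floer} give $\|\alpha\|_S\le CK\|H\|/\eta$. So we may take $c=\eta/(CK)$. The other bounds were established above.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:floer}]
\underline{Step 1: the link.}
Since $1<2A<2$, we can choose a large integer $m$ such that $K=m+g+1$ is odd, $A(m+2)\notin\ZZ$, and $m'=\lfloor A(m+2)\rfloor$ satisfies $K/2<m'\le m$.

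Cut $\Sigma$ into two planar halves along $g+1$ circles that avoid $D$ and the punctures. In the half that contains $D$, add $m$ circles bounding disjoint unpunctured disks. Place $m'$ of them in the interior of $D$ and the others outside $D$. These $K$ circles divide $\Sigma$ into regions $B_1,\dots,B_{m+2}$ with planar closures. Let $B_i$ have $k_i$ boundary circles and contain $n_i$ punctures.

The product of the circles is a torus $\Lambda$ in $X=\Sym^K(\Sigma)$. Let $Z$ be the sum of the diagonal and the divisors $z_i+\Sym^{K-1}(\Sigma)$. Then $X\setminus Z$ is the space of $K$-point configurations in $M$. The product area form descends to a positive current $\omega_X$ with continuous local potentials. It is K\"ahler off the diagonal and represents a K\"ahler class \cite{Pe}. We use two facts from \cite[Sections 4 and 5]{CHMSS}.
\begin{itemize}
\item The image of $\pi_2(X,\Lambda)$ in $H_2(X,\Lambda)$ is generated by classes $u_i$ of Maslov index two, one for each region. They satisfy $\omega_X(u_i)=\Area(B_i)$ and $u_i\cdot Z=2(k_i-1)+n_i$.
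\item For a suitable complex structure on $\Sigma$, which we fix, the potential that counts holomorphic disks of Maslov index two on $\Lambda$ has the trivial local system as a critical point.
\end{itemize}

Take $\eta>0$ so small that the class of $\omega_X+\eta[Z]$ contains a K\"ahler form $\kappa$. This class depends on $\omega$ only through the total area. Now choose $\omega$ so that $\Area(D)=A$ and
\begin{equation}\label{E:mono}
 \Area(B_i)+\eta\,\big(2(k_i-1)+n_i\big)\quad\text{is independent of } i.
\end{equation}
This is possible for small $\eta$. Indeed, for $\eta=0$ every region has area $1/(m+2)$, and $D$ takes up the area $A-m'/(m+2)\in(0,1/(m+2))$ in the region that contains $\partial D$. None of these choices depends on $H$. After a conjugation, $D$ is the disk that is preserved.

\underline{Step 2: a K\"ahler form concentrated near $Z$.}
Write $\omega_X+\eta[Z]=\kappa+dd^c\psi$, where $\psi$ is smooth off $Z$ and tends to $-\infty$ along $Z$. Let $\phi_t$ be the flow of $H$. The union of the tori $\phi_t(\Lambda)$, $0\le t\le1$, is compact and misses $Z$. So it misses $U=\{\psi\le2-\tau\}$ for large $\tau$. Put
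\[
 \Omega=\kappa+dd^c\,\widetilde{\max}(\psi,-\tau),
\]
where $\widetilde{\max}$ is a regularized maximum. This is a smooth K\"ahler form, equal to $\omega_X$ on $\{\psi\ge1-\tau\}$. For a compact surface $v$ with boundary in the latter set, Stokes' theorem gives
\begin{equation}\label{E:area}
 \Omega(v)=\omega_X(v)+\eta\,v\cdot Z .
\end{equation}
By \eqref{E:mono} and \eqref{E:area}, $\Lambda$ is monotone for $\Omega$. Its disk potential depends only on the complex structure. A monotone torus has nonzero Floer homology at a critical point of its potential \cite{BC}. Hence $HF(\Lambda,\Lambda)\ne0$ in $(X,\Omega)$.

\underline{Step 3: a strip.}
Normalize $H$ so that each $H_t$ vanishes somewhere. Let $\chi:X\to[0,1]$ vanish on $U$ and equal one near the tori $\phi_t(\Lambda)$. Then $F_t=\chi\cdot\sum_iH_t(x_i)$ is smooth on $X$ and $\|F\|\le K\|H\|$. The flow of $F$ agrees with $\phi_t$ on $\Lambda$.

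Let $J$ be the complex structure of $X$, and let $\beta(s)$ increase from $0$ to $1$ on a compact interval. The continuation equation
\[
 \partial_su+J\big(\partial_tu-\beta(s)X_{F_t}(u)\big)=0,\qquad u(s,0),\,u(s,1)\in\Lambda,
\]
has a solution of energy at most $\|F\|$. This is the following standard consequence of $HF\neq0$, as in the proof of the Strip Lemma in \cite{PS}.

First perturb the data to be regular. Under continuation, the spectral invariant of a nonzero class grows by at least $\int\min F_t\,dt$. Apply the continuation map to a representative of least action. Along one of the strips counted, the action must grow by at least that amount. Along any strip the action grows by at most $\int\max F_t\,dt$ minus the energy. This gives the energy bound, up to the size of the perturbation. Finally, let the perturbation tend to zero and keep the principal component of a Gromov limit.

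\underline{Step 4: the braid.}
As $s\to-\infty$, the strip converges to a point of $\Lambda$. As $s\to+\infty$, it approaches the set of chords $t\mapsto\phi_t(P)$ with $P,\phi_1(P)\in\Lambda$. So $u^{-1}(U)$ is compact in the interior of the strip, and $u$ is holomorphic there. Applying \eqref{E:area} to a regular sublevel set of $\psi\circ u$ gives
\[
 \eta\,u\cdot Z\le\|F\|\le K\|H\| .
\]
Truncate $u$ at a large value of $s$ and join it to a nearby chord. A small local translation near each point of $u^{-1}(Z)$ replaces the intersections by $u\cdot Z$ transverse intersections with the smooth part of $Z$. Hence the boundary loop is a braid $b$ that is a product of $u\cdot Z$ meridians.

This loop is a chord $\phi_t(P)$ followed by a path in $\Lambda$. The path in $\Lambda$ is induced by an isotopy supported near the $K$ circles, and so away from $\partial D$. Therefore $b$ preserves $D$ with trajectory $\alpha$. Finally, $D$ contains $m'>K/2$ points of $P$.
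\end{proof}

\section{Trajectories of large disks}\label{S:braid}

In this section we prove Theorem~\ref{T:braid}. Any two large disks share a marked point, so a closed chain of large disks determines loops in $M$. We first show that chains of bounded length give loops of bounded norm. Then we fill the relation $b_0=b_1\cdots b_r$ by $O(r)$ such chains.

\subsection{The graph of large disks}

Let $\Gamma$ be the mapping class group of $(M,P)$. It contains $B_K(M)$ as a normal subgroup. It acts on homotopy classes of paths in $M$ with endpoints in $P$, and it preserves the norm $\|\cdot\|_S$ of loops. Disks, curves and subsurfaces are taken up to isotopy relative to $P$.

A \emph{domain} is a connected essential subsurface of $M\setminus P$ other than a pair of pants. Annuli and the whole surface are allowed. A multicurve \emph{cuts} a domain $Y$ if its projection to the curve graph of $Y$ is nonempty. We write $d_Y$ for the distance between projections \cite{MM2}. We project $x\in\Gamma$ by projecting the image under $x$ of a fixed marking.

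Let $\XX$ be the graph whose vertices are the large disks. Two disks are joined when their boundaries intersect at most $k_0$ times. The group $\Gamma$ is finitely generated and has finitely many orbits of vertices and edges. So we can fix $k_0$ such that $\XX$ is connected. A related graph of area-balanced curves on the sphere was introduced by Jia and Webb \cite{JW}. A \emph{witness} is a domain that is cut by the boundary of every large disk.

\begin{lem}\label{L:hyp}
No witness is an annulus, and no two witnesses are disjoint. The graph $\XX$ is hyperbolic. A bound on $d_Y(\partial D,\partial D')$ for all witnesses $Y$ gives a bound on $d_\XX(D,D')$.
\end{lem}

\begin{proof}
Since $K$ is odd, the complement of any curve has a component with more than half of $P$. This component contains a large disk. So annuli are not witnesses.

Let $Y_1,Y_2$ be disjoint domains. The component of $M\setminus Y_1$ that contains $Y_2$ and the component of $M\setminus Y_2$ that contains $Y_1$ together cover $M$. One of them contains a large disk, so one of the $Y_i$ is not a witness.

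Thus $\XX$ is a twist-free multicurve graph without disjoint witnesses. The remaining claims are Corollaries 1.5 and 1.2 of Vokes \cite{Vo}.
\end{proof}

\subsection{Sequences}

We prove uniform bounds by contradiction, with the following conventions. Fix a nonprincipal ultrafilter. Objects are sequences, and a statement holds if it holds for almost every index. A sequence with finitely many values is then \emph{constant}. A sequence of nonnegative numbers is either \emph{bounded} or \emph{infinite}.

For sequences $x,y$ in $\Gamma$, write $x\sim y$ if $x^{-1}y$ is constant. A sequence of domains $Y$ is \emph{infinite for} $(x,y)$ if $d_Y(x,y)$ is infinite. We use these known facts.

\begin{itemize}
\item[(F1)] We have $x\sim y$ if and only if no domain is infinite for $(x,y)$. If $\sigma$ is a multicurve and $d_Y(x,\sigma)$ is bounded for every $Y$ cut by $\sigma$, then $x^{-1}\sigma$ is constant. For two given elements of $\Gamma$, only finitely many $d_Y$ exceed a uniform threshold. These follow from the distance formula \cite{MM2,BKMM}.
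\item[(F2)] Let $Y$ be infinite for $(x,y)$. If $\partial Y$ cuts a domain $Y'$ that is not infinite, then $d_{Y'}(x,\partial Y)$ is bounded. Overlapping infinite domains are comparable in a strict partial order, where $Y<Y'$ means that $d_Y(y,\partial Y')$ and $d_{Y'}(x,\partial Y)$ are bounded. These follow from the bounded geodesic image theorem and Behrstock's inequality \cite{MM2,BeM}.
\item[(F3)] Any $x,y,z\in\Gamma$ have a centroid $m(x,y,z)$. Its projection to each curve graph is uniformly close to the center of the projected triangle \cite{BeM}.
\item[(F4)] Curve graphs are hyperbolic, and the stable translation lengths of pseudo-Anosov maps are bounded away from zero \cite{MM1}. The mapping class group of a nonannular domain acts acylindrically on its curve graph \cite{Bo1}.
\end{itemize}

Sequences in a hyperbolic space, taken modulo bounded distance, form a median algebra. By (F1) and (F3), the classes of $\sim$ form a subalgebra of a product of such algebras, with one coordinate for each sequence of domains. This is a form of Bowditch's coarse median structure \cite{Bo2}.

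\subsection{Short chains}

Choose paths $c(p,q)$ in $M$ between the points of $P$ such that $c(p,q)c(q,p')=c(p,p')$ up to homotopy. For $x\in\Gamma$ put
\[
 c_x(p,q)=x\big(c(x^{-1}p,x^{-1}q)\big).
\]
For sequences of paths with the same endpoints, write $\gamma\equiv\gamma'$ if $\|\gamma^{-1}\gamma'\|_S$ is bounded. Since the norm is conjugation invariant, this relation respects concatenation. It also respects the action of $\Gamma$. If $\gamma$ joins $p$ to $q$ and $x^{-1}\gamma$ is constant, then $\gamma\equiv c_x(p,q)$. In particular, $x\sim y$ implies $c_x\equiv c_y$.

\begin{lem}\label{L:paths}
Let $D$ be a large disk such that $\partial D$ cuts no domain that is infinite for $(x,y)$. Then $c_x(p,q)\equiv c_y(p,q)$ for all $p,q\in P\cap D$.
\end{lem}

\begin{proof}
Increasing chains of essential subsurfaces have bounded length. So finitely many infinite domains fill a subsurface $U$, possibly disconnected, that contains every infinite domain. The curve $\partial D$ can be made disjoint from $U$.

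Let $Y'$ be a domain cut by $\partial U$. It is not contained in $U$, so it is not infinite. It meets some infinite domain $Y$ without being contained in it, so $\partial Y$ cuts $Y'$. Since $\partial Y$ and $\partial U$ are disjoint, (F2) shows that $d_{Y'}(x,\partial U)$ and $d_{Y'}(y,\partial U)$ are bounded. By (F1), $x^{-1}\partial U$ and $y^{-1}\partial U$ are constant.

We may therefore replace $y$ by an equivalent sequence so that $h=yx^{-1}$ fixes all marked points, all ends of $M$, and each oriented component of $\partial U$. The complement of $U$ contains no infinite domain, apart from annuli parallel to $\partial U$. We apply (F1) in each of its components and replace $y$ once more, so that $h$ is supported in $U$.

Write $h=h_1h_2$. Here $h_1$ is supported in $D$, and $h_2$ is supported in the union $U_2$ of the components of $U$ outside $D$. Let $V$ be the component of $M\setminus U_2$ that contains $D$. Since $x^{-1}V$ is constant, there is a path $\gamma\subset V$ with $\gamma\equiv c_x(p,q)$.

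The map $h_2$ fixes $\gamma$. The map $h_1$ is supported in a disk and fixes $P$ pointwise, so it fixes the homotopy class of $\gamma$ in $M$. Hence $c_y(p,q)=h(c_x(p,q))\equiv h(\gamma)=\gamma$.
\end{proof}

\begin{lem}\label{L:local}
For every $\ell$ there is a constant $C_\ell$ with the following property. Let $D_1,\dots,D_\ell$ be a closed path in $\XX$, indexed cyclically, and let $p_i\in P\cap D_i\cap D_{i+1}$. Then the loop that runs from each $p_i$ to $p_{i+1}$ inside $D_{i+1}$ has norm at most $C_\ell$.
\end{lem}

\begin{proof}
Take a sequence of such data. Choose $x_i$ such that $x_i^{-1}D_i$ and $x_i^{-1}D_{i+1}$ are constant. Then $\partial D_i$ cuts no domain that is infinite for $(x_{i-1},x_i)$.

The classes of the $x_i$ generate a finite median algebra. It is the vertex set of a CAT(0) cube complex (see \cite{Bo2}). Join $x_{i-1}$ to $x_i$ by an edge geodesic $\lambda_i$ in this complex. Half-spaces are subalgebras, so every hyperplane separates two generators. Hence every hyperplane crosses some $\lambda_i$.

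Each coordinate is a morphism of median algebras. It follows that opposite sides of a square have the same infinite domains. It also follows that a domain that is infinite for an edge of $\lambda_i$ is infinite for $(x_{i-1},x_i)$. So if a hyperplane crosses $\lambda_i$, Lemma~\ref{L:paths} applies with the disk $D_i$ to every edge dual to it.

Fix $o\in P$. For $q\in P$ and vertices $u,v$, define
\[
 \theta_q(u,v)=c_u(o,q)\,c_v(q,o)
\]
in the group of sequences in $\pi_1(M,o)$ modulo $\equiv$. For each $q$ we have $\theta_q(u,v)\theta_q(v,w)=\theta_q(u,w)$. If the edge $(u,v)$ is dual to a hyperplane that crosses $\lambda_i$, then $\theta_q(u,v)$ is the same for all $q\in P\cap D_i$. So on each edge one value is taken by more than half of the $\theta_q$. Call this value $\theta(u,v)$.

A square meets two hyperplanes, and the two corresponding large disks share a point $q\in P$. Thus $\theta=\theta_q$ on all four sides, and the product of $\theta$ around the square is trivial. The complex is simply connected, so the product along $\lambda_1\cdots\lambda_\ell$ is also trivial. On $\lambda_i$ we have $\theta=\theta_{p_i}$. Therefore
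\[
 \prod_i\theta_{p_i}(x_{i-1},x_i)=1 .
\]
The left side is conjugate to $\prod_ic_{x_i}(p_i,p_{i+1})$. Since $x_i^{-1}D_{i+1}$ is constant, this product is equivalent to the loop in the statement. So that loop has bounded norm.
\end{proof}

\subsection{Centralizers}

The next lemma is an analogue for $\XX$ of the linear conjugator bound of Masur--Minsky and Tao \cite{MM2,Ta}.

\begin{lem}\label{L:conj}
There is a constant $C'$ with the following property. For all $f\in\Gamma$ and all vertices $D,D'$ of $\XX$, some $h\in\Gamma$ that commutes with $f$ satisfies
\[
 d_\XX(hD,D')\le C'\big(d_\XX(D,fD)+d_\XX(D',fD')+1\big).
\]
\end{lem}

\begin{proof}
Let $\XX$ be $\delta$-hyperbolic, and let $t$ be the least displacement of a vertex by $f$. The midpoints of $[D,fD]$ and $[D',fD']$ are displaced by at most $t+O(\delta)$. If $t$ is large compared with $\delta$, both lie near a quasi-axis. A power of $f$ then brings them within $t+O(\delta)$ of each other.

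It therefore suffices to take sequences $f,D,D'$ with both displacements bounded, and to find $h$ with $d_\XX(hD,D')$ bounded. Choose $x,y$ such that $x^{-1}D$ and $y^{-1}D'$ are constant. Then $d_Y(x,fx)$ and $d_Y(y,fy)$ are bounded uniformly over all witnesses $Y$. So $f$ permutes the witnesses that are infinite for $(x,y)$, and it preserves their order. By Lemma~\ref{L:hyp}, we need $h$ such that no witness is infinite for $(hx,y)$. We may assume that some witness is infinite for $(x,y)$.

\underline{Step 1: every infinite witness $Y$ satisfies $fY=Y$.}
Suppose not, and put $Y_j=f^jY$. Consecutive domains $Y_j$ overlap, because they intersect and have the same topological type.

The function $a(j)=d_{Y_j}(x,y)$ has bounded increments. Whenever $a(j)$ is infinite, the domains $Y_{j-1},Y_j,Y_{j+1}$ are monotonically ordered. So $a(j)$ is then within bounded distance of $d_{Y_j}(\partial Y_{j-1},\partial Y_{j+1})$, which does not depend on $j$.

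If the orbit of $Y$ is infinite, then $a$ falls below the threshold of (F1). On the way it passes within bounded distance of $a(0)/2$, which contradicts the previous paragraph. If the orbit is finite, its length is bounded, since a bounded power of $f$ is pure. The order then has a cycle, which is impossible.

\underline{Step 2: $f|_Y$ is periodic or pseudo-Anosov.}
Otherwise it has infinite order and preserves a multicurve $\sigma$ in $Y$. One of $x,y$ projects infinitely far from $\sigma$, and every fixed power of $f$ moves that projection a bounded distance. Consider a geodesic from $\sigma$ to that projection. By hyperbolicity, all fixed powers of $f$ move any initial segment of fixed length by at most a universal constant. This contradicts acylindricity.

\underline{Step 3: the pseudo-Anosov case.}
Suppose that $f|_Y$ is pseudo-Anosov for some infinite witness $Y$. By (F4), the $f$-orbits of the projections of $x$ and $y$ are uniform quasi-geodesics with the same endpoints. So $d_Y(hx,y)$ is bounded for a suitable sequence $h$ of powers of $f$.

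Let $Y'$ be a witness that is infinite for $(hx,y)$. By Steps 1 and 2, it is invariant and $f|_{Y'}$ is periodic or pseudo-Anosov. Since $Y'$ meets $Y$, it must equal $Y$. But $Y$ is not infinite for $(hx,y)$. So there is no such $Y'$.

\underline{Step 4: the periodic case.}
Now $f$ is periodic on every infinite witness. Witnesses intersect pairwise, so all the infinite ones lie in one component $W$ of the Nielsen--Thurston decomposition of $f$. This component is invariant, and $\bar f=f|_W$ has finite order.

Fix an infinite witness $Y$. A witness $Y'\not\subset W$ is not infinite, and it is cut by both $\partial Y$ and $\partial W$. By (F2), $d_{Y'}(x,\partial W)$ and $d_{Y'}(y,\partial W)$ are bounded. Hence, for any $h$ that preserves $W$, no such $Y'$ is infinite for $(hx,y)$.

It remains to treat the witnesses inside $W$. After a conjugation, $W$ and $\bar f$ are constant. We work in the median algebra associated with the mapping class group of $W$. Let $\bar x,\bar y$ be the images of $x,y$ under projection of markings to $W$. The class $1$ is fixed by $\bar f$, and $u\wedge v=m(1,u,v)$ is associative and commutative. So the finite meet
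\[
 x'=\bigwedge_j\bar f^{\,j}\bar x
\]
is fixed by $\bar f$. In a witness, all the $\bar f^{\,j}\bar x$ have the same coordinate, so $x'$ has that coordinate too.

Since $x'^{-1}\bar fx'$ is constant, $x'\sim h_1$ for some $h_1$ in the centralizer of $\bar f$. We may take $h_1$ in any fixed subgroup of finite index of the centralizer. We use the classes of homeomorphisms that commute with a finite order representative of $\bar f$ and are the identity near all ends of $W$. These have finite index by the Birman--Hilden theorem \cite{BH}. Extended by the identity, they commute with $f$.

Construct $h_2$ from $\bar y$ in the same way. Then $h=h_2h_1^{-1}$ has the required property.
\end{proof}

\subsection{Proof of Theorem~\ref{T:braid}}

Fix $R$ so large that the Rips complex of $\XX$ with parameter $R$ satisfies a linear isoperimetric inequality. A \emph{diagram} consists of the following data.
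\begin{itemize}
\item A sphere $B$ with $r+1$ holes, glued from triangles, in which each hole is bounded by one edge.
\item A flat bundle over $B$ with fiber $\XX$ and structure group $\Gamma$.
\item A vertex of the fiber over each vertex of $B$. Along each edge of $B$, the two chosen vertices must be at distance at most $R$.
\end{itemize}
At the $i$th hole we require that the monodromy and the chosen vertex form a pair conjugate under $\Gamma$ to $(b_i,D_i)$. For $i=0$ we use $(b_0^{-1},D_0)$. The relation $b_0=b_1\cdots b_r$ provides a flat bundle, and the Rips complex is simply connected. So diagrams exist. Take one with the least number $N$ of triangles.

\underline{Step 1: disks and annuli.}
There is a constant $C_0$ such that every disk or annulus in $B$ with $\ell$ boundary edges contains at most $C_0\ell$ triangles. For disks this follows from minimality and the isoperimetric inequality.

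Consider an annulus with monodromy $f$. The vertices on its two boundary circles are displaced by at most $R\ell$. Reglue the bundle along one of these circles by the element $h$ of Lemma~\ref{L:conj}. This is possible because $h$ commutes with $f$, and it preserves the conditions at the holes. The two circles can now be joined by a chain of length $O(\ell)$. Cut along this chain and fill the resulting disk with $O(\ell)$ triangles. The claim follows from minimality.

\underline{Step 2: $N=O(r)$.}
We use the following theorem of Lipton and Tarjan \cite{LT}. For every $\varepsilon>0$ there is $L$ such that, in any planar graph with $N$ vertices, one can delete at most $\varepsilon N$ vertices and leave components with at most $L$ vertices each. We apply it to the dual graph of $B$. The remaining triangles form disjoint connected open regions, each with at most $L$ triangles.

The regions separate the sphere in the pattern of a tree. So at most $r$ of them divide the $r+1$ holes into three or more groups. To each of the other regions, add those complementary components that contain no hole. The enlarged regions are open disks or annuli, and any two of them are nested or disjoint.

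Every boundary edge of an enlarged region borders a deleted triangle or a hole. So the maximal enlarged regions have at most $3\varepsilon N+r+1$ boundary edges in total. By Step~1,
\[
 N\le\varepsilon N+Lr+C_0(3\varepsilon N+r+1).
\]
Taking $\varepsilon=1/(2+6C_0)$ gives $N\le C_1r$, where $C_1$ depends only on $M$ and $K$.

\underline{Step 3: holonomy.}
The loops around the holes generate $\pi_1(B)$, so the monodromy lies in the normal subgroup $B_K(M)$. By lifting isotopies, this group acts on the set of lifts of large disks to $\widetilde M$. The action commutes with deck transformations.

Over each edge of $B$ choose a path in $\XX$ of length at most $R$, taking the constant path at the holes. For each two consecutive disks of such a path, choose a common point of $P$. This point matches the lifts of the first disk with the lifts of the second. We obtain a principal $\pi_1(M)$-bundle over the $1$-skeleton of $B$.

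By Lemma~\ref{L:local}, its holonomy around a triangle has norm at most a uniform constant $C_2$. Its holonomy around the $i$th hole has norm $\|\traj_{D_i}(b_i)\|_S$. The loop around hole $0$ is a product of conjugates of the loops around the other holes and around the triangles, each used once. Therefore
\[
 \|\traj_{D_0}(b_0)\|_S\le\sum_{i=1}^r\|\traj_{D_i}(b_i)\|_S+C_2C_1r . \qed
\]

\section{Discussion}\label{S:disc}

\subsection{The optimal constant}
Theorem~\ref{T:main} does not give the exact value of $l_A(\alpha)$ when $A>1/2$ and $\|\alpha\|_S\ge3$. We do not know whether its upper bound is always attained. Our proof gives no explicit value of $c$.

Following an observation of Calegari, \cite[Section 4.2]{Kh15} compares $\bar l_A$ with $A$ times the stable word length. Theorem~\ref{T:main} shows that the two are bi-Lipschitz equivalent for $A>1/2$. They are equal only where both vanish, since $\bar l_A$ is at most $2A-1$ times the stable word length.

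\subsection{Comparison with quasimorphisms}
The lower bound is stronger than any bound obtained from a quasimorphism. For example, let $x,y$ be the standard generators for a pair of pants. The commutator $[x^k,y^k]$ has length $2k$ with respect to the conjugates of $x^{\pm1},y^{\pm1}$ (see \cite[Section 2]{PS}), while simple loops have length at most two. So $l_A([x^k,y^k])$ grows linearly in $k$ when $A>1/2$. Every quasimorphism is bounded on these classes.

\subsection{The role of the majority}
Theorem~\ref{T:braid} fails for disks that contain exactly half of an even number of points. Let $b$ carry one half along $\alpha$ and fix the other, and let $\sigma$ exchange the two halves. Then $[b,\sigma]$ is a product of a bounded number of half twists, and it has trajectory $\alpha$. This is the discrete form of the construction in Section~\ref{S:up} for $A\le1/2$.

\begin{thebibliography}{CHMSS}

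\bibitem[BKMM]{BKMM} J. Behrstock, B. Kleiner, Y. Minsky, L. Mosher, \emph{Geometry and rigidity of mapping class groups}, Geom. Topol. 16 (2012).

\bibitem[BeM]{BeM} J. Behrstock, Y. Minsky, \emph{Centroids and the rapid decay property in mapping class groups}, J. Lond. Math. Soc. 84 (2011).

\bibitem[BC]{BC} P. Biran, O. Cornea, \emph{Lagrangian topology and enumerative geometry}, Geom. Topol. 16 (2012).

\bibitem[BH]{BH} J. Birman, H. Hilden, \emph{On isotopies of homeomorphisms of Riemann surfaces}, Ann. of Math. 97 (1973).

\bibitem[Bo1]{Bo1} B. Bowditch, \emph{Tight geodesics in the curve complex}, Invent. Math. 171 (2008).

\bibitem[Bo2]{Bo2} B. Bowditch, \emph{Coarse median spaces and groups}, Pacific J. Math. 261 (2013).

\bibitem[BrM]{BrM} M. Brandenbursky, M. Marcinkowski, \emph{Aut-invariant norms and Aut-invariant quasimorphisms on free and surface groups}, arXiv:1702.01662.

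\bibitem[Ca]{Ca} D. Calegari, \emph{Word length in surface groups with characteristic generating sets}, arXiv:0704.3825.

\bibitem[CHMSS]{CHMSS} D. Cristofaro-Gardiner, V. Humili\`ere, C. Y. Mak, S. Seyfaddini, I. Smith, \emph{Quantitative Heegaard Floer cohomology and the Calabi invariant}, Forum Math. Pi 10 (2022).

\bibitem[JW]{JW} Y. Jia, R. Webb, \emph{Balanced curves, quasimorphisms, and the equator conjecture}, arXiv:2511.22698.

\bibitem[Kh11]{Kh11} M. Khanevsky, \emph{Hofer's norm and disk translations in an annulus}, preprint, 2011.

\bibitem[Kh15]{Kh15} M. Khanevsky, \emph{Hofer's length spectrum of symplectic surfaces}, J. Mod. Dyn. 9 (2015); arXiv:1411.2219.

\bibitem[LR]{LR} F. Le Roux, \emph{Six questions, a proposition and two pictures on Hofer distance for Hamiltonian diffeomorphisms on surfaces}, Contemp. Math. 512 (2010).

\bibitem[LT]{LT} R. Lipton, R. Tarjan, \emph{Applications of a planar separator theorem}, SIAM J. Comput. 9 (1980).

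\bibitem[MM1]{MM1} H. Masur, Y. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. 138 (1999).

\bibitem[MM2]{MM2} H. Masur, Y. Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. 10 (2000).

\bibitem[McD]{McD} D. McDuff, \emph{The structure of rational and ruled symplectic 4-manifolds}, J. Amer. Math. Soc. 3 (1990).

\bibitem[Mo]{Mo} F. Morabito, \emph{Link Floer homology and a Hofer pseudometric on braids}, arXiv:2301.08105.

\bibitem[MT]{MT} F. Morabito, I. Trifa, \emph{Hofer energy and link preserving diffeomorphisms in higher genus}, arXiv:2404.01052.

\bibitem[Pe]{Pe} T. Perutz, \emph{Hamiltonian handleslides for Heegaard Floer homology}, Proceedings of the G\"okova Geometry-Topology Conference 2007.

\bibitem[PS]{PS} L. Polterovich, E. Shelukhin, \emph{The space of equators has infinite Hofer's diameter}, arXiv:2610.31940.

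\bibitem[Ta]{Ta} J. Tao, \emph{Linearly bounded conjugator property for mapping class groups}, Geom. Funct. Anal. 23 (2013).

\bibitem[Vo]{Vo} K. Vokes, \emph{Hierarchical hyperbolicity of graphs of multicurves}, arXiv:1711.03080.

\end{thebibliography}

\end{document}
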